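\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Ga}{\mathbf{G}_a}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\coker}{coker}

\title{A short proof of Schaefer's theorem\\ on class groups and Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.}
Schaefer compared the Selmer group of an isogeny of abelian varieties with a
group of unramified homomorphisms by describing both groups and their
intersection at every prime. We give a shorter proof of his whole theorem.
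The intersection at a finite prime and the Selmer condition at a real prime
come from a single observation about two commuting maps. The order of the
local Selmer group comes from counting kernels and cokernels, once for the
isogeny and once for Frobenius. Neither Haar measure nor the Galois cohomology
of N\'eron models and period lattices is needed. We also remove one of the two
hypotheses of the theorem.

\section{Introduction}

A descent on an abelian variety produces abelian extensions of a division
field that are unramified at most primes. The class group of that field
accounts for the extensions that are unramified everywhere. Schaefer
\cite[theorem 4.1]{Sc} measured the difference between the two, in any
dimension and with no restriction on the reduction. Our purpose is to prove
his theorem more simply.

Fix an isogeny $\phi\colon A\to A'$ of $g$-dimensional abelian varieties over
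a number field $K$, with kernel $A[\phi]$, and put $L=K(A[\phi])$. Our
hypothesis is
\begin{equation}\label{H}
H^1(G,A[\phi])=0\quad\mbox{for every subgroup $G$ of }\Gal(L/K). \tag{H}
\end{equation}
Schaefer assumes the same of $H^2$, but this follows from (\ref{H}). The
Selmer group $S$ can then be viewed as a group of $\Gal(L/K)$-invariant
homomorphisms from $\Gal(\overline L/L)$ to $A[\phi]$. The everywhere
unramified invariant homomorphisms form a second group $C$, which class field
theory expresses in terms of the class group of $L$. Put $I=S\cap C$, and let
$S_\p$, $C_\p$, $I_\p$ be the corresponding groups over the completion $K_\p$.
The theorem gives injections
\[
S/I\hookrightarrow\prod_\p S_\p/I_\p,\qquad
C/I\hookrightarrow\prod_\p C_\p/I_\p ,
\]
and describes the local groups. At a finite prime it determines $C_\p$, $I_\p$
and the order of $S_\p$, and shows that the three groups agree away from the
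conductor and the degree. At an infinite prime it bounds $S_\p$. Nearly all of
the work lies in these local assertions, which are stated in full in
theorem~\ref{main}.

Brumer and Kramer \cite{BK} had earlier made such a comparison for
multiplication by 2 on elliptic curves, and the statement at good primes goes
back to Cassels \cite[lemma 4.1]{Ca}. \v{C}esnavi\v{c}ius \cite[\S2]{Ce}
compares the local Selmer condition with flat cohomology when $\phi$ is flat on
N\'eron models, a condition that can fail at a prime of additive reduction
dividing the degree. Keil \cite[\S2.2]{Ke} reworks part of the formula for
$\#S_\p$ and quotes \cite[lemma 3.8]{Sc} for the remainder. Dokchitser and
Dokchitser \cite{DD} and Morgan \cite{Mo} also take the formula from that
lemma. We know of no proof of the entire theorem besides the original one.

Our proof departs from the original in four places.
\begin{enumerate}
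\item Schaefer finds $I_\p$ as the kernel of a map between cohomology groups of
a cyclic group, which he evaluates with a norm computation. We observe that
both sides of his formula are the same quotient of the kernel of
$\phi\circ(\tau-1)$, where $\tau$ is a Frobenius automorphism
(lemma~\ref{square}).
\item At a real prime he counts the components of $A'(\R)$ using the cohomology
of the period lattice. We apply lemma~\ref{square} again, with $\tau$ complex
conjugation.
\item His formula for $\#S_\p$ uses a change of variables in a Haar integral.
We use only the index of one lattice in another. The formula also requires two
special fibers to have equally many points. This is stated without proof in
\cite{Sc}, and we include a short proof (lemma~\ref{count}).
\item At good primes he uses the cohomological triviality of the points of the
connected N\'eron model over unramified extensions
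\cite[lemmas 3.5 and 3.6]{Sc}. Like Keil, we use one easy inclusion and one
inequality of orders.
\end{enumerate}
We keep from \cite{Sc} the evaluation at Frobenius in lemma~\ref{unr}, the
descent from $ML$ to $M$ in theorem~\ref{inter}, and the filtration used in
lemma~\ref{order}. These steps are proved here, and no result of \cite{Sc} is
assumed. The general tools are classical. The quotient in lemma~\ref{square} is
the one Lambek \cite{Lam} attaches to a commutative square, lemma~\ref{count}
extends Lang's argument for isogenous groups \cite{Lan}, and lemma~\ref{H2} is
a case of a theorem of Gasch\"utz \cite{Ga} and Uchida \cite{Uc}, applied to
Sylow subgroups.

Section~\ref{groups} defines the groups and characterizes $S$ and $C$ by local
conditions. Section~\ref{local} contains the local arguments, and
section~\ref{global} assembles them. Section~\ref{examples} illustrates two
points on a single curve.

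\section{Selmer groups and unramified homomorphisms}
\label{groups}

We first dispose of the hypothesis on $H^2$. A reader content to assume it, as
in \cite{Sc}, may skip the following lemma. Its proof uses three standard facts
\cite[\S\S5, 6, 8]{AW}: cohomology in positive degree injects into the product
of the cohomology groups of the Sylow subgroups; the inflation-restriction
sequence is exact in degree 2 when $H^1$ of the normal subgroup vanishes; and
$\#H^1=\#H^2$ for a finite module over a finite cyclic group.

\begin{lemma}\label{H2}
Let $T$ be a finite module over a finite group $\Gamma$. If $H^1(G,T)=0$ for
all subgroups $G$ of $\Gamma$, then $H^2(G,T)=0$ for all of them.
\end{lemma}
\begin{proof}
We may suppose that $G$ has prime power order, and we use induction on that
order. If $G\ne1$, choose a normal subgroup $N$ of prime index. Then
$H^1(N,T)=H^2(N,T)=0$, so $H^i(G,T)\cong H^i(G/N,T^N)$ for $i=1,2$. As $G/N$ is
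cyclic, these two groups have the same order.
\end{proof}

Fix an embedding $\overline K\to\overline{K_\p}$ for each prime $\p$ of $K$,
finite or infinite. Let $F$ be $K$ or one of the $K_\p$, and write $G_F$ for
its absolute Galois group. Let $\cH(F)$ be the group of continuous
homomorphisms $h\colon G_{LF}\to A[\phi]$ such that
\begin{equation}\label{inv}
h(\gamma\sigma\gamma^{-1})=\gamma h(\sigma)
\qquad(\gamma\in G_F,\ \sigma\in G_{LF}).
\end{equation}
With $G=\Gal(LF/F)$ there is the exact sequence \cite[\S1.6]{NSW}
\[
0\to H^1(G,A[\phi])\to H^1(F,A[\phi])\to\cH(F)\to H^2(G,A[\phi]).
\]
So under (\ref{H}), restriction identifies $H^1(F,A[\phi])$ with $\cH(F)$.
Localization of cohomology classes becomes the map $h\mapsto h_\p$ that
restricts a homomorphism to $G_{LK_\p}$.

For $P\in A'(F)$, choose $Q\in A(\overline F)$ with $\phi Q=P$ and define
$h_P\in\cH(F)$ by
\[
h_P(\sigma)=\sigma Q-Q .
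\]
This does not depend on $Q$. Under (\ref{H}), the map $P\mapsto h_P$ induces
the Kummer injection of $A'(F)/\phi A(F)$ into $\cH(F)$. For $F=K_\p$ we call
its image $S_\p$. The usual definition of the Selmer group now reads
\begin{equation}\label{S}
S=\{h\in\cH(K): h_\p\in S_\p\mbox{ for all }\p\}.
\end{equation}

Call $h\in\cH(F)$ {\em unramified} if it factors through an extension of $LF$
that is unramified at every prime, where $\C/\R$ counts as ramified. Let
$C\subseteq\cH(K)$ and $C_\p\subseteq\cH(K_\p)$ be the groups of unramified
elements. By (\ref{inv}), the field cut out by $h\in\cH(K)$ is Galois over $K$.
Its ramification over $L$ can therefore be tested at one prime above each $\p$,
and
\begin{equation}\label{C}
C=\{h\in\cH(K): h_\p\in C_\p\mbox{ for all }\p\}.
\end{equation}
Finally, put $I=S\cap C$ and $I_\p=S_\p\cap C_\p$.

\section{Local computations}
\label{local}

Throughout this section $K$ is a completion of a number field, $\phi$ is an
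isogeny over $K$, and $L=K(A[\phi])$. We do not assume (\ref{H}). The first
lemma serves for finite and infinite primes alike.

\begin{lemma}\label{square}
Let $M/K$ be a finite cyclic extension and let $\tau$ generate its Galois
group. Then $\phi Q\mapsto\tau Q-Q$, for $Q\in A(M)$ with $\phi Q\in A'(K)$,
defines an isomorphism
\[
\frac{A'(K)\cap\phi A(M)}{\phi A(K)}\;\cong\;
\frac{A(M)[\phi]\cap(\tau-1)A(M)}{(\tau-1)(A(M)[\phi])}.
\]
\end{lemma}
\begin{proof}
Let $Z$ be the kernel of $\phi(\tau-1)=(\tau-1)\phi$ on $A(M)$. Then $\phi$
maps $Z$ onto the left numerator with kernel $A(M)[\phi]$, and $\tau-1$ maps
$Z$ onto the right numerator with kernel $A(K)$. These maps identify each side
with $Z/(A(K)+A(M)[\phi])$.
\end{proof}

Until lemma~\ref{real}, let $K$ be nonarchimedean, with ring of integers $\cO$,
maximal ideal $\p$, and residue field $k$ of order $q$. The absolute value of a
uniformizer is $q^{-1}$.

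\begin{lemma}\label{unr}
Evaluation at the Frobenius of $L$ is an isomorphism from the group of
unramified elements of $\cH(K)$ onto $A(K)[\phi]$.
\end{lemma}
\begin{proof}
A continuous homomorphism from $\Gal(L^{\rm unr}/L)\cong\widehat\Z$ to
$A[\phi]$ is determined by its value at Frobenius, and that value is arbitrary.
Conjugation by $G_K$ fixes Frobenius, because $\Gal(\overline k/k)$ is abelian.
So (\ref{inv}) says exactly that the value is fixed by $G_K$.
\end{proof}

Let $m$ be the exponent of $A(K)[\phi]$, put $L'=L\cap K^{\rm unr}$, and let
$M/L'$ be unramified of degree $m$. Since $L/L'$ is totally ramified, $ML/L$ is
unramified of degree $m$, we have $M=ML\cap K^{\rm unr}$, and restriction
identifies $\Gal(ML/M)$ with $\Gal(L/L')$. Let $\tau$ generate $\Gal(M/K)$. The
next statement is \cite[theorem 3.4]{Sc}.

\begin{thm}\label{inter}
Suppose that $H^1(\Gal(L/L'),A[\phi])=0$. For $P\in A'(K)$, the homomorphism
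$h_P$ is unramified if and only if $P\in\phi A(M)$. The classes of these points
form a subgroup of $A'(K)/\phi A(K)$, which $\phi Q\mapsto\tau Q-Q$ maps
isomorphically onto
\[
\frac{A(M)[\phi]\cap(\tau-1)A(M)}{(\tau-1)(A(M)[\phi])}.
\]
\end{thm}
\begin{proof}
If $P\in\phi A(M)$, then $h_P$ factors through $\Gal(ML/L)$ and is unramified.
Conversely, let $h_P$ be unramified and write $P=\phi Q$. By lemma~\ref{unr} we
have $mh_P=0$, so $h_P$ factors through $\Gal(ML/L)$; that is, $Q\in A(ML)$. By
hypothesis the cocycle $\sigma\mapsto\sigma Q-Q$ on $\Gal(ML/M)$ is the
coboundary of some $t\in A[\phi]$. Then $Q-t\in A(M)$ and $\phi(Q-t)=P$. The
last assertion is now lemma~\ref{square}.
\end{proof}

We turn to the order of $A'(K)/\phi A(K)$. For a homomorphism $f\colon X\to Y$
of abelian groups with finite kernel and cokernel, put
\[
z(f)=\#\coker f/\#\ker f .
\]
If $X$ and $Y$ are finite, then $z(f)=\#Y/\#X$. By the snake lemma, $z$ is
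multiplicative in short exact sequences.

We apply $z$ first to Frobenius. We use the structure theorem for smooth
connected commutative algebraic groups over a perfect field
\cite[chapters 8, 14, 16]{Mi}: such a group has a filtration over that field
whose successive quotients are abelian varieties, tori and copies of $\Ga$.

\begin{lemma}\label{count}
Let $B$ and $B'$ be smooth connected commutative algebraic groups over $k$ of
the same dimension. Suppose there are $k$-homomorphisms $\alpha\colon B\to B'$
and $\beta\colon B'\to B$ whose two composites are multiplication by an integer
$n\ge1$. Then $\#B(k)=\#B'(k)$.
\end{lemma}
\begin{proof}
For a smooth commutative algebraic group $X$ over $k$, let $z_X$ be the value
of $z$ on the endomorphism ${\rm Frob}_q-1$ of $X(\overline k)$. If $X$ is
finite, then $z_X=1$. If $X$ is connected, then ${\rm Frob}_q-1$ is an
algebraic endomorphism with finite kernel $X(k)$, so it is onto and
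$z_X=1/\#X(k)$. If $n$ kills $X$, then no nonzero torus or abelian variety
occurs in the filtration of its identity component, so $z_X=q^{-\dim X}$ by
multiplicativity.

The reduced kernel $N$ and the cokernel $N'$ of $\alpha$ are killed by $n$ and
have the same dimension. Hence
$z_B=z_N\,z_{\alpha(B)}=z_{\alpha(B)}\,z_{N'}=z_{B'}$.
\end{proof}

Let $\cA$ be the N\'eron model of $A$ \cite[chapter 1]{BLR}. It is a smooth
group scheme of finite type over $\cO$ with $\cA(\cO)=A(K)$, and homomorphisms
of abelian varieties extend uniquely to their N\'eron models. Let $B$ be the
identity component of its special fiber. Let $A_0(K)$ be the subgroup, of
finite index $c(A)$ in $A(K)$, of points that reduce into $B$. For $l\ge1$ let
$A_l(K)$ be the kernel of reduction modulo $\p^l$. By smoothness,
\begin{equation}\label{graded}
A_0(K)/A_1(K)\cong B(k),\qquad A_l(K)/A_{l+1}(K)\cong k^g\quad(l\ge1).
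\end{equation}
We use the same notation, with primes, for $A'$.

Choose coordinates over $\cO$ on the formal groups of $\cA$ and $\cA'$. In them
$\phi(x)=Jx+\cdots$, where $J$ is a $g\times g$ matrix over $\cO$. Put
$|\phi'(0)|=|\det J|$; other coordinates change $\det J$ by a unit. Recall that
the formal logarithm $\log_A(x)=x+\cdots$ is an isomorphism over $K$ with the
additive formal group, and that for all large $l$ it converges to an
isomorphism of $A_l(K)$ onto the lattice $\p^l\cO^g$
\cite[chapter III, \S7]{Bo}.

\begin{lemma}\label{order}
We have
\[
\#\bigl(A'(K)/\phi A(K)\bigr)
=|\phi'(0)|^{-1}\cdot\#A(K)[\phi]\cdot\frac{c(A')}{c(A)}.
\]
\end{lemma}
\begin{proof}
The power series $\log_{A'}\circ\,\phi\circ\log_A^{-1}$ is additive. In
characteristic zero it is therefore equal to its linear part $J$. So for large
$l$ the map $\phi\colon A_l(K)\to A'_l(K)$ is the map $J$ on $\p^l\cO^g$. Its
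kernel is finite, so $\det J\ne0$, and its $z$ is
$[\cO^g:J\cO^g]=|\det J|^{-1}$. By multiplicativity and (\ref{graded}),
\[
z\bigl(\phi\colon A(K)\to A'(K)\bigr)
=|\det J|^{-1}\,\frac{[A'(K):A'_l(K)]}{[A(K):A_l(K)]}
=|\det J|^{-1}\,\frac{c(A')\,\#B'(k)}{c(A)\,\#B(k)}.
\]
There is a $K$-isogeny $\psi\colon A'\to A$ such that $\psi\phi$ and $\phi\psi$
are multiplication by $\deg\phi$. Lemma~\ref{count}, applied to the reductions
of $\phi$ and $\psi$, gives $\#B(k)=\#B'(k)$.
\end{proof}

It remains to treat the real primes.

\begin{lemma}\label{real}
Let $K=\R$. Then $A'(\R)/\phi A(\R)$ is killed by $2$ and has order at most
$2^g$. It is trivial if $\deg\phi$ is odd.
\end{lemma}
\begin{proof}
Let $\tau$ be complex conjugation and put $D=(\tau-1)A(\C)$. As
$\phi A(\C)=A'(\C)$, lemma~\ref{square} gives
\begin{equation}\label{realformula}
A'(\R)/\phi A(\R)\cong(A[\phi]\cap D)/(\tau-1)A[\phi].
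\end{equation}
The order of this group divides $\deg\phi$. Every $t\in D$ satisfies
$\tau t=-t$, that is, $2t=(\tau-1)(-t)$, so the group is killed by 2. The
derivative of $\tau-1$ is the map $v\mapsto\overline v-v$ on $\C^g$, which has
real rank $g$. Thus $D$ is a compact connected abelian Lie group of dimension
$g$, and $D\cong(\R/\Z)^g$. Its finite subgroup $A[\phi]\cap D$ is therefore
generated by $g$ elements.
\end{proof}

\section{Global computations}
\label{global}

We return to a number field $K$ and the notation of section~\ref{groups}. For a
finite prime $\p$, take the unramified extension of $LK_\p$ whose degree is the
exponent of $A(K_\p)[\phi]$, and let $M_\p$ be its intersection with
$K_\p^{\rm unr}$. This is the field $M$ of theorem~\ref{inter}. Let $\tau_\p$
generate $\Gal(M_\p/K_\p)$. Write $c_\p(A)=[A(K_\p):A_0(K_\p)]$, and let
$|\phi'(0)|_\p$ be the quantity $|\phi'(0)|$ formed over $K_\p$.

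\begin{thm}\label{main}
Let $\phi\colon A\to A'$ be an isogeny of $g$-dimensional abelian varieties
over a number field $K$, and assume {\rm(\ref{H})}.
\begin{enumerate}
\item[\rm(a)] Localization at all primes of $K$ induces injections
\[
S/I\hookrightarrow\prod_\p S_\p/I_\p,\qquad
C/I\hookrightarrow\prod_\p C_\p/I_\p .
\]
\item[\rm(b)] If $\p$ is finite, then
\[
C_\p\cong A(K_\p)[\phi],\qquad
I_\p\cong\frac{A(M_\p)[\phi]\cap(\tau_\p-1)A(M_\p)}
{(\tau_\p-1)(A(M_\p)[\phi])},
\]
\[
\#S_\p=|\phi'(0)|_\p^{-1}\cdot\#A(K_\p)[\phi]\cdot\frac{c_\p(A')}{c_\p(A)}.
\]
\item[\rm(c)] If $\p$ is finite and divides neither $\deg\phi$ nor the
conductor of $A$, then $S_\p=I_\p=C_\p\cong A(K_\p)[\phi]$.
\item[\rm(d)] If $\p$ is infinite, then $C_\p=I_\p=0$, and $S_\p$ is killed by
$2$ and has order at most $2^g$. Moreover $S_\p=0$ unless $\p$ is real,
$\deg\phi$ is even and $A[\phi]\subseteq A(K_\p)$.
\end{enumerate}
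\end{thm}
\begin{proof}
(a) By (\ref{S}) and (\ref{C}), the maps $S\to\prod S_\p/I_\p$ and
$C\to\prod C_\p/I_\p$ both have kernel
$\{h\in\cH(K):h_\p\in S_\p\cap C_\p\mbox{ for all }\p\}=I$.

(b) These are lemma~\ref{unr}, theorem~\ref{inter} and lemma~\ref{order}. The
hypothesis of theorem~\ref{inter} is (\ref{H}) for an inertia group.

(c) Here $A$ has good reduction, and reduction is injective on torsion of order
prime to $\p$ \cite[\S1]{ST}. If $\sigma$ lies in the inertia group of $LK_\p$,
then $h_P(\sigma)=\sigma Q-Q$ is a point of $A[\phi]$ that reduces to zero, so
it is zero. Thus $S_\p\subseteq C_\p$. Since $c_\p(A)=1$ and
$|\phi'(0)|_\p\le1$, part (b) gives $\#S_\p\ge\#A(K_\p)[\phi]=\#C_\p$. So the
inclusion is an equality.

(d) An archimedean field has no proper unramified extension, so $C_\p=I_\p=0$.
If $\p$ is complex or $A[\phi]\not\subseteq A(K_\p)$, then $LK_\p=\C$ and
$S_\p\subseteq\cH(K_\p)=0$. The rest is lemma~\ref{real}.
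\end{proof}

\section{Examples}
\label{examples}

Let $A$ be the curve $y^2=x^3-x$ over $\Q$. Its 2-torsion is rational, so its
three isogenies of degree 2 satisfy (\ref{H}).

\medskip\noindent
Example I: {\em The real prime.}
We have $A(\C)\cong\C/\Z[i]$ with the usual conjugation, and $D=i\R/i\Z$. By
(\ref{realformula}), the group $S_\infty$ has order 2 if $A[\phi]$ is generated
by $i/2$, and is trivial for the other two isogenies. Products of copies of the
first isogeny attain the bound $2^g$. The other two show that the phrase
``exponent 2'' in \cite[theorem 4.1]{Sc} is to be read as ``killed by 2'', as
in part (d).

\medskip\noindent
Example II: {\em The prime $2$.}
Over $\Q_2$ both $A$ and $A'$ have additive reduction, so $B\cong B'\cong\Ga$.
Multiplication by 2 vanishes on these groups, so either $\phi$ or its dual
reduces to the zero map. The reduction of an isogeny thus need not be an
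isogeny, and this is why lemma~\ref{count} allows a kernel and cokernel of
positive dimension.

\end{document}
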